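# Feigin's conjecture for algebras with finitely generated cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin conjectured, and Arkhipov proved, that the semi-infinite cohomology of the small quantum group at a root of unity of order ℓ > h is a local cohomology module of the nilpotent cone. We prove that semi-infinite Ext is the derived local cohomology of ordinary Ext for every finite-dimensional triangular algebra with finitely generated cohomology, with arbitrary coefficients. This covers small quantum groups with ℓ ≤ h and all Frobenius kernels in all positive characteristics. We deduce explicit equivariant versions of Feigin's formula below the Coxeter number and in characteristic p > h, and we prove Arkhipov's conjecture on parabolic decompositions.

## 1. Introduction

### 1.1. Previous results

Let 𝔤 = 𝔫⁻ ⊕ 𝔱 ⊕ 𝔫⁺ be a complex simple Lie algebra with Coxeter number h and nilpotent cone 𝒩. Let $u_\zeta$ be the small quantum group at a root of unity of odd order ℓ > 1, prime to 3 in type G₂. For ℓ > h, Ginzburg and Kumar [GK] proved that $H^\bullet(u_\zeta,\mathbb C)=\mathbb C[\mathcal N]$. In this range Arkhipov [A1] proved Feigin's conjecture

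$$\operatorname{Ext}^{\infty/2+\bullet}_{u_\zeta}(\mathbb C,\mathbb C)\cong H^{\dim\mathfrak n^+}_{\mathfrak n^+}(\mathcal N,\mathcal O).$$

He obtained an isomorphism of ℂ[𝒩]-modules and, by a separate argument, one of 𝔤-modules. He treated the dual Weyl modules ∇(ℓλ) in [A1, §5] and [A2].

Bezrukavnikov [Be] and Bezrukavnikov–Positselski [BP] interpreted semi-infinite Ext as morphisms through a subcategory. The most general computation I know is sketched in [BP, §6]. It extends Arkhipov's formula to the modules that correspond to coherent sheaves on the Springer resolution under the equivalences of [ABG, BL].

These computations all concern $u_\zeta$ with ℓ > h and its Borel decomposition. For parabolic decompositions, Arkhipov announced the answer for trivial coefficients without proof [A1, 6.1.1], and conjectured it for ∇(ℓλ) [A1, 6.3.1].

### 1.2. The general theorem

Fix a field k, an abelian group Λ of *weights*, and a homomorphism χ: Λ → ℤ called *height*. All algebras and modules are Λ-graded. Hom and Ext denote the direct sums of their components of all weights and cohomological degrees.

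Call a finite-dimensional algebra A **triangular** if it has graded subalgebras $A_-$, $A_+$ such that:

* $A_-$ is self-injective and is spanned by 1 and elements of negative height;
* $A_+$ lies in heights ≥ 0;
* both multiplication maps $A_-\otimes A_+\to A$ and $A_+\otimes A_-\to A$ are bijective.

Let $D^b(A)$ be the bounded derived category of finite-dimensional modules. We use the usual finiteness condition of support theory.

**(Fg)** There are a finitely generated commutative k-algebra R, graded by $2\mathbb Z_{\ge0}\times\Lambda$, and graded algebra maps $R\to\operatorname{Ext}_A(X,X)$ for $X\in D^b(A)$. The two resulting R-module structures on each $\operatorname{Ext}_A(X,Y)$ agree and are finitely generated.

For a graded Hopf algebra with finitely generated cohomology, one takes $R=H^{ev}(A,k)$, acting by tensor product.

Let **I ⊂ R be the ideal generated by the homogeneous elements of positive height.** Thus V(I) is the attracting locus for the $\mathbb G_m$-action on Spec R.

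**Theorem A.** *Let A be triangular and satisfy (Fg), and let $X,Y\in D^b(A)$.*

1. *$\operatorname{Ext}^{\infty/2+\bullet}_A(X,Y)$ is the cohomology of the derived I-torsion $\Gamma\operatorname{RHom}_A(X,Y)$ constructed in §3. There is a spectral sequence of graded R-modules, with finitely many nonzero columns,*
$$E_2^{p,q}=H^p_I\big(\operatorname{Ext}_A(X,Y)\big)^q\ \Longrightarrow\ \operatorname{Ext}^{\infty/2+p+q}_A(X,Y).$$
2. *$\operatorname{Supp}_R\operatorname{Ext}^{\infty/2+\bullet}_A(X,Y)=V(I)\cap\operatorname{Supp}_R\operatorname{Ext}_A(X,Y)$.*
3. *Suppose that A ⊂ U is either $u_\zeta$ inside Lusztig's quantum group, or $\operatorname{Dist}(G_r)\subset\operatorname{Dist}(G)$, with G as in §1.3. Let $R=H^{ev}(A,k)$ and X = k, and let Y be a finite-dimensional graded U-module. Then the spectral sequence is equivariant for $\bar U=U/\!/A$, which is U(𝔤) or $\operatorname{Dist}(G/G_r)$ respectively.*

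In particular, semi-infinite Ext depends only on the graded algebra A, and not on $A_\pm$.

The theorem applies to $u_\zeta$ for every ℓ as in §1.1, to the Frobenius kernels $G_r$ for all p and r, and to all finite-dimensional ℤ-graded restricted Lie algebras. Section 6 shows that (Fg) cannot be dropped and that the spectral sequence need not degenerate.

### 1.3. Explicit formulas

Let G be simple and simply connected over an algebraically closed field k. Write 𝔤 for its Lie algebra, Φ for its roots, W for its Weyl group, and $B^\pm$ for opposite Borel subgroups. Let Λ be the weight lattice and χ a dominant cocharacter. Then $\mathfrak g=\mathfrak g_{<0}\oplus\mathfrak p_\chi$, where $\mathfrak p_\chi=\mathfrak g_{\ge0}$ is the Lie algebra of a parabolic subgroup $P_\chi\supset B^+$. This gives triangular decompositions of $u_\zeta$ and $\operatorname{Dist}(G_r)$.

For a set J of simple roots, let $P_J\supset B^-$ be the corresponding parabolic subgroup and $\mathfrak n_J$ its nilradical. Put

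$$\mu:\ \mathcal T_J=G\times^{P_J}\mathfrak n_J\to\mathfrak g,\qquad \mathcal Z=\mu^{-1}(\mathfrak p_\chi).$$

Fibrewise linear functions on $\mathcal T_J$ have cohomological degree 2. A character λ of $P_J$ gives a line bundle 𝒪(λ) on $\mathcal T_J$.

**Theorem B.** *In each of the cases below there is an isomorphism*

$$\operatorname{Ext}^{\infty/2+\bullet}_A\big(k,\nabla(\ell\lambda)\big)\ \cong\ H^d_{\mathcal Z}\big(\mathcal T_J,\mathcal O(\lambda)\big)[-d].$$

*It is simultaneously graded, linear over $H^\bullet(A,k)=k[\mathcal T_J]$, and $\bar U$-equivariant. The other local cohomology groups vanish.*

**(a) Small roots of unity.** *$A=u_\zeta$, χ is regular, and λ = 0. We assume that ℓ is not a bad prime, that ℓ > 3 in types B and C, that ℓ ∤ n+1 in type $A_n$, and that ℓ ≠ 9 in type E₆. The set J is chosen as in [BNPP], so that $\Phi_J$ is W-conjugate to $\{\alpha:\ell\mid\langle\rho,\alpha^\vee\rangle\}$. Here $d=\dim G/P_J$.*

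**(b) Parabolic decompositions.** *$A=u_\zeta$ with ℓ > h as in [GK], and χ and λ are arbitrary and dominant. Here J = ∅ and $d=\dim\mathfrak g_{<0}$.*

**(c) Positive characteristic.** *$A=\operatorname{Dist}(G_1)$ and ℓ = p = char k > h, with χ, λ, J, d as in (b).*

*For regular χ, the character of this module is*

$$\sum_{w\in W/W_J}e^{w\lambda}\prod_{\beta\in\Phi^+\setminus\Phi_J}\frac{t^{-\varepsilon}e^{-\alpha}}{(1-e^{-\alpha})(1-t^{-2\varepsilon}e^{-\alpha})}.\tag{1}$$

*In each factor, wβ = εα with α > 0 and ε = ±1. The variable t records cohomological degree, the exponentials record $\bar U$-weights, and the fractions are expanded in powers of $e^{-\alpha}$.*

For example, let $\mathfrak g=\mathfrak{sl}_n$ and ℓ ∤ n. Let $\mathcal N_\ell$ be the variety $\{x:x^\ell=0\}$, of dimension 2d. Then (a) says that

$$\operatorname{Ext}^{\infty/2+\bullet}_{u_\zeta}(\mathbb C,\mathbb C)\cong H^d_{\mathfrak n^+\cap\mathcal N_\ell}(\mathcal N_\ell,\mathcal O)[-d].$$

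To my knowledge, the following are new: Theorem A, case (a) for ℓ ≤ h, case (b) for singular χ, and case (c). Case (b) proves [A1, Conjecture 6.3.1]. For regular χ and λ = 0 it recovers both forms of the main theorem of [A1] with a single isomorphism.

The restrictions in (a) are those under which [BNPP] determines the ordinary cohomology ring. For the excluded ℓ, and for singular χ with ℓ ≤ h, I claim only Theorem A.

**Method.** Bezrukavnikov [Be] suggested deriving Arkhipov's formula from the dg algebra RHom(k,k) and its formality. We use that dg algebra, but need no formality and no geometric description of $D^b(A)$. They are replaced by two estimates on heights, similar in spirit to the weight estimates in [HL]. Koszul objects and derived torsion are used as in [DG, BIK].

## 2. Two estimates on heights

Modules may now be infinite-dimensional. For a graded space V, let top V be the supremum of the heights occurring in V.

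Let $X,Y\in D^b(A)$. We use two kinds of resolutions by bounded above complexes.

* A quasi-isomorphism Q → Y is *descending* if every $Q^i$ is $A_-$-projective, top $Q^i<\infty$, and top $Q^i\to-\infty$ as $i\to-\infty$.
* A quasi-isomorphism P → X is *ascending* if the heights in P are bounded below, and $\operatorname{Ext}^{>0}_A(P^i,M)=0$ for all i and all $A_-$-projective A-modules M.

Both kinds exist. For a module M, the surjection $A\otimes_{A_+}M=A_-\otimes M\to M$ has $A_-$-free source, and its kernel has top at most top M − 1. Iterating gives a descending resolution.

Iterating $A\otimes_{A_-}M=A_+\otimes M\to M$ gives an ascending resolution. The required Ext groups vanish by Shapiro's lemma, since projective $A_-$-modules are injective. Both constructions are additive functors, so they extend to bounded complexes.

By definition,

$$\operatorname{Ext}^{\infty/2+\bullet}_A(X,Y)=H^\bullet\operatorname{Hom}_A(P,Q).$$

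This is [BP, Definition 1], transported along the Morita equivalence between A and $A^\#$ of [BP, §3.6]. It is compared there with Arkhipov's definition. We have reversed the sign of the grading so that supports lie in 𝔫⁺, as in [A1]. For quantum groups, the Chevalley involution exchanges the two sign conventions. The proof of Theorem A works for any P and Q, so it also shows that the choice is immaterial.

Let $Q_n\subset Q$ be the subcomplex of terms in degrees ≥ −n.

**Lemma 2.1.** *We have $\operatorname{Ext}^{\infty/2+\bullet}_A(X,Y)=\varinjlim_n\operatorname{Ext}_A(X,Q_n)$, and the heights in this space are bounded above. With R acting through $\operatorname{Ext}_A(X,X)$, it is therefore an I-torsion module.*

*Proof.* Let b be a lower bound for the heights in P. Then

$$\operatorname{top}\operatorname{Hom}_A(P^i,Q^j)\le\operatorname{top}Q^j-b.$$

This gives the upper bound. It also shows that, in each weight, $\operatorname{Hom}_A(P,Q)=\operatorname{Hom}_A(P,Q_n)$ for large n. The latter complex computes $\operatorname{Ext}_A(X,Q_n)$, because $Q_n$ is bounded and $\operatorname{Ext}_A^{>0}(P^i,Q^j)=0$. Finally, an element of positive height acts nilpotently on a module whose heights are bounded above. ∎

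The next lemma is where finite generation enters.

**Lemma 2.2.** *Let $Z\in D^b(A)$, and suppose that $I^m$ maps to zero in $\operatorname{Ext}_A(Z,Z)$ for some m. Then there is a constant c such that*

$$\operatorname{top}\operatorname{Ext}_A(Z,M)\le\operatorname{top}M+c\tag{2}$$

*for every module M. Consequently $\varinjlim_n\operatorname{Ext}_A(Z,Q_n)\to\operatorname{Ext}_A(Z,Y)$ is an isomorphism.*

*Proof.* The ring R/I lies in heights ≤ 0. A finitely generated graded $R/I^m$-module has a finite filtration by finitely generated R/I-modules, so its heights are bounded above.

By (Fg), this applies to $\operatorname{Ext}_A(Z,S)$ for each simple graded module S. There are finitely many such S up to a shift of weights. Hence a single constant c works for all simple modules.

Long exact sequences now give (2) for finite-dimensional M. The general case follows by passing to direct limits, since Z has a resolution by finite-dimensional projectives.

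For large n, the cone of $Q_n\to Y$ is isomorphic to $Y_n[n+1]$, where

$$Y_n=\operatorname{coker}(Q^{-n-2}\to Q^{-n-1}).$$

Since top $Y_n\to-\infty$, inequality (2) shows that each fixed weight component of $\operatorname{Ext}_A(Z,Y_n)$ vanishes for large n. The last assertion follows. ∎

## 3. Local cohomology of dg modules

The Lie algebra 𝔤 does not preserve I. To keep track of its action, we construct local cohomology over a noncommutative dg algebra.

Let ℰ be a dg algebra with an additional Λ-grading. Let R → H(ℰ) be a graded algebra map satisfying the following condition.

**(N)** For every homogeneous x ∈ R, the operator ad x is locally nilpotent on H(ℰ).

We suppress shifts of degree and weight from the notation.

**Lemma 3.1.** *For each homogeneous x ∈ R there are an endofunctor $L_x$ of the category of left dg ℰ-modules and chain maps, and a natural map $M\to L_xM$, which identifies $H(L_xM)$ with $H(M)[x^{-1}]$.*

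*Proof.* This is Bousfield's small object argument. Choose a cocycle ξ representing x, and let K be the cone of right multiplication by ξ on ℰ. It has two properties.

First, $\operatorname{Hom}_{\mathcal E}(K,M)$ is a shifted cone of ξ: M → M. It is therefore acyclic exactly when x acts bijectively on H(M).

Second, H(K) is x-torsion. Indeed, it is an extension of the kernel and the cokernel of right multiplication by x on H(ℰ). On both, left multiplication by x agrees with ad x.

Let Z(M) be the graded space of cocycles in $\operatorname{Hom}_{\mathcal E}(K,M)$. Put

$$TM=\operatorname{cone}\big(K\otimes_kZ(M)\to M\big),\qquad L_xM=\bigcup_nT^nM.$$

Every cocycle $K\to L_xM$ factors through some $T^nM$ and becomes a coboundary in $T^{n+1}M$. So x acts bijectively on $H(L_xM)$.

The quotient $L_xM/M$ has an exhaustive increasing filtration whose factors are direct sums of shifts of K. Its cohomology is therefore x-torsion. Inverting x in the long exact sequence proves the lemma. ∎

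The action of H(ℰ) on $H(M)[x^{-1}]$ is the *unique* one extending its action on H(M) and the given action of R. Indeed, $(\operatorname{ad}x)^ma=0$ implies $x^{n+m}a\in H(\mathcal E)x^n$, and this determines $a\cdot(x^{-n}v)$. In particular, derivations and differential operators act on the localization by the usual rules.

Choose homogeneous generators $x_1,\dots,x_s$ of I. For $S=\{i_1<\dots<i_p\}$, put $L_S=L_{x_{i_1}}\cdots L_{x_{i_p}}$. By naturality, the modules $L_SM$ form a commutative cube. Define the **derived I-torsion** of M to be

$$\Gamma M=\operatorname{Tot}\Big(M\to\bigoplus_{|S|=1}L_SM\to\bigoplus_{|S|=2}L_SM\to\cdots\Big).$$

It comes with a natural map ΓM → M.

Filter ΓM by columns. The $E_1$-page is the extended Čech complex of H(M) on $x_1,\dots,x_s$. We obtain a spectral sequence of H(ℰ)-modules, in columns 0 ≤ p ≤ s:

$$E_2^{p,q}=H^p_I(H(M))^q\Longrightarrow H^{p+q}(\Gamma M).\tag{3}$$

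Thus H(ΓM) is always I-torsion. If H(M) is I-torsion, then ΓM → M is a quasi-isomorphism.

## 4. Proof of Theorem A

### 4.1. The dg modules

Choose a bounded above projective resolution F → X and a descending resolution Q → Y. Put

$$C=\operatorname{Hom}_A(F,F),\qquad\Theta(M)=\operatorname{Hom}_A(F,M),$$

$$D=\Theta(Y),\qquad D'=\bigcup_n\Theta(Q_n).$$

The augmentation Q → Y gives a map f: D′ → D of right dg C-modules. We have $H(D)=\operatorname{Ext}_A(X,Y)$. By Lemma 2.1, $H(D')=\operatorname{Ext}_A^{\infty/2+\bullet}(X,Y)$.

For parts (1) and (2), take $\mathcal E=C^{op}$. Condition (N) holds because the image of R is central in H(C).

For part (3) we enlarge ℰ. We use the following standard facts about the two pairs A ⊂ U; see [BNPP, Ch. 2] and [J].

* A is a normal Hopf subalgebra of U, and $\bar U$ is connected and cocommutative.
* U is free over A. This holds for any Hopf subalgebra of a pointed Hopf algebra [Ra].
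* PBW bases give $U=U_-\otimes U_+$, where $U_-\supset A_-$ and $U_+\supset A_+$ are the divided power algebras of $\mathfrak g_{<0}$ and $\mathfrak p_\chi$.

As an $A_-$-module, $U_-$ is a direct summand of U, and hence is projective. Iterating $U\otimes_{U_+}M\to M$ therefore gives a descending resolution Q consisting of U-modules. Take F → k to be a resolution by free graded U-modules.

For U-modules M and M′, the formula $u\cdot\phi=\sum u_{(1)}\,\phi\,S(u_{(2)})$ defines the usual action of $\bar U$ on $\operatorname{Hom}_A(M,M')$. Composition is equivariant. Applied to D′, this defines the $\bar U$-action on semi-infinite cohomology. Since $\bar U$ is cocommutative, f is a map of left dg modules over the smash product

$$\mathcal E=C^{op}\#\bar U.$$

To check (N), let $\bar U_n$ be the coradical filtration. For $u\in\bar U_n$ we have $\Delta u-1\otimes u\in\bar U\otimes\bar U_{n-1}$. Since x ∈ R is central in H(C), the operator ad x maps $H(C)\bar U_n$ into $H(C)\bar U_{n-1}$. So it is locally nilpotent.

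### 4.2. The comparison

For either choice of ℰ, we claim that both arrows in

$$D'\longleftarrow\Gamma D'\xrightarrow{\ \Gamma f\ }\Gamma D\tag{4}$$

are quasi-isomorphisms. Together with the spectral sequence (3) for M = D, this proves parts (1) and (3) of the theorem.

The left arrow is a quasi-isomorphism by Lemma 2.1.

For the right arrow, define Koszul objects in $D^b(A)$ by

$$Z_0=X,\qquad Z_j=\operatorname{cone}(x_j:Z_{j-1}\to Z_{j-1}).$$

Suppose that an ideal 𝔞 kills $\operatorname{Ext}_A(Z_{j-1},Z_{j-1})$. The module $\operatorname{Ext}_A(Z_j,Z_j)$ is an extension of the kernel and the cokernel of $x_j$ on $\operatorname{Ext}_A(Z_{j-1},Z_j)$. It is therefore killed by $(\mathfrak a+(x_j))^2$. By induction, a power of I kills $\operatorname{Ext}_A(Z_s,Z_s)$.

For a dg ℰ-module M, viewed as a right dg C-module, put

$$h_j(M)=\operatorname{Ext}_C(\Theta Z_j,M).$$

This is an R-module through the action of R on $Z_j$. We have $h_0(M)=H(M)$, and there are natural long exact sequences of R-modules

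$$\cdots\to h_j(M)\to h_{j-1}(M)\xrightarrow{x_j}h_{j-1}(M)\to h_j(M)\to\cdots.\tag{5}$$

Induction on j and the five lemma give two further facts. The functor $h_j$ commutes with increasing unions. Also, $\operatorname{Ext}_A(Z_j,M)\to h_j(\Theta M)$ is an isomorphism for every complex M of A-modules.

*Step 1: $h_s(f)$ is an isomorphism.* By these two facts, $h_s(f)$ is the map

$$\varinjlim_n\operatorname{Ext}_A(Z_s,Q_n)\to\operatorname{Ext}_A(Z_s,Y).$$

This is an isomorphism by Lemma 2.2.

*Step 2: $h_s(\Gamma M)\to h_s(M)$ is an isomorphism for every M.* Let i ∈ S. Then $x_i$ acts bijectively on $H(L_SM)$, and hence on $h_s(L_SM)$ by (5). But $x_i$ acts nilpotently on $Z_s$. So $h_s(L_SM)=0$ for every nonempty S, which proves the assertion.

*Step 3: the cone M of Γf is acyclic.* Steps 1 and 2 give $h_s(M)=0$. The module H(M) is I-torsion by (3), so every $h_j(M)$ is I-torsion by (5).

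If $h_j(M)=0$, then $x_j$ is both bijective and locally nilpotent on $h_{j-1}(M)$. Hence $h_{j-1}(M)=0$. Descending induction gives H(M) = 0, and the claim is proved.

### 4.3. Supports

The inclusion ⊂ in part (2) follows from the spectral sequence.

Conversely, let 𝔮 ⊃ I be a prime with $H(D')_{\mathfrak q}=0$. By (5), $h_s(D')_{\mathfrak q}=0$. By Step 1, $h_s(D)_{\mathfrak q}=0$.

Each $h_j(D)=\operatorname{Ext}_A(Z_j,Y)$ is finitely generated, and each $x_j$ lies in 𝔮. By (5) and Nakayama's lemma, $h_j(D)_{\mathfrak q}=0$ implies $h_{j-1}(D)_{\mathfrak q}=0$. Hence $\operatorname{Ext}_A(X,Y)_{\mathfrak q}=0$. ∎

## 5. Quantum groups and Frobenius kernels

### 5.1. The hypotheses of Theorem A

For $A=u_\zeta$ or $\operatorname{Dist}(G_r)$, let $A_-$ and $A_+$ be the subalgebras attached to $\mathfrak g_{<0}$ and $\mathfrak p_\chi$. For the restricted enveloping algebra u(L) of a graded restricted Lie algebra, take $u(L_{<0})$ and $u(L_{\ge0})$. In each case the multiplication maps are bijective by PBW.

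The finite-dimensional Hopf algebra A is self-injective. It is free as a right $A_-$-module, so it remains injective as a left $A_-$-module. Its direct summand $A_-$ is then injective too. Thus A is triangular.

Condition (Fg) holds by [MPSW, Corollary 6.5] for $u_\zeta$, and by [FS] in the other cases.

**Corollary 5.1.** *For all p and r, identify $\operatorname{Spec}H^{ev}(G_r,k)$ topologically with $\operatorname{Hom}(\mathbb G_{a(r)},G)$, as in [SFB]. Then the support of $\operatorname{Ext}_{G_r}^{\infty/2+\bullet}(k,k)$ is $\operatorname{Hom}(\mathbb G_{a(r)},P_\chi)$.*

*Proof.* By Theorem A(2), the support is V(I). The identification in [SFB] is induced by an equivariant ring map whose kernel is nilpotent and whose image contains all $p^r$-th powers. It therefore matches the attracting loci. A homomorphism φ is in the attracting locus when $\lim_{z\to0}\chi(z)\varphi\chi(z)^{-1}$ exists. This means precisely that φ factors through $P_\chi$. ∎

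### 5.2. A vanishing theorem

We use the notation of §1.3. Put $\Psi=\Phi^+\setminus\Phi_J$.

**Proposition 5.2.** *Let $R=k[\mathcal T_J]$ and $E=H^0(\mathcal T_J,\mathcal O(\lambda))$. Suppose that $H^{>0}(\mathcal T_J,\mathcal O(\lambda))=0$. Then*

$$H^i_I(E)=H^i_{\mathcal Z}(\mathcal T_J,\mathcal O(\lambda)).$$

*These groups vanish for i ≠ d in each of the following cases:*

1. *χ is regular and d = |Ψ|;*
2. *J = ∅ and $d=\dim\mathfrak g_{<0}$.*

*In the first case, $H^d_I(E)[-d]$ has character (1).*

*Proof.* Let $I_0\subset I$ be the ideal generated by the linear forms on 𝔤 of positive height. These forms cut out $\mathfrak p_\chi$. Since μ is proper, $R/I_0$ is a finite $k[\mathfrak p_\chi]$-module. Its heights are therefore bounded above, and $\sqrt{I_0}=\sqrt I$. The first assertion now follows from

$$R\Gamma_{\mathcal Z}(\mathcal T_J,-)=R\Gamma_{I_0}\circ R\Gamma(\mathcal T_J,-).$$

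For $w\in W/W_J$, let $\mathcal Z_w$ be the part of 𝒵 over the Schubert cell $B^+wP_J/P_J$. This cell has dimension #{β ∈ Ψ : wβ > 0}. Since $\mathfrak p_\chi$ is $B^+$-stable, $\mathcal Z_w$ is a vector bundle over the cell, with fibre $w\mathfrak n_J\cap\mathfrak p_\chi$.

*Case 1.* Let $V_J$ be the unipotent group with roots Ψ. The part of $\mathcal T_J$ over the open set $wV_JP_J/P_J$ is

$$wV_Jw^{-1}\times w\mathfrak n_J\cong\mathbb A^{2d}.$$

It has root coordinates $y_\beta$, of weight −wβ and degree 0, and $z_\beta$, of weight wβ and degree 2, for β ∈ Ψ. On this chart 𝒪(λ) has a generator of weight wλ.

The subvariety $\mathcal Z_w$ lies in this chart. It is defined by the vanishing of the coordinates of positive height, one from each pair $(y_\beta,z_\beta)$. Hence $H^i_{\mathcal Z_w}(\mathcal O(\lambda))=0$ for i ≠ d. For i = d, a basis consists of the monomials with negative exponents in those d coordinates and nonnegative exponents in the others.

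Order the cells so that the successive unions are closed. Excision and the long exact sequences of local cohomology give the required vanishing. They also give a filtration of $H^d_{\mathcal Z}$ with factors $H^d_{\mathcal Z_w}$.

The pair $(y_\beta,z_\beta)$ contributes to the character the factor

$$\frac1{1-e^{-\alpha}}\cdot\frac{t^{-2}e^{-\alpha}}{1-t^{-2}e^{-\alpha}}\quad\text{if }w\beta=\alpha>0,$$

and the factor

$$\frac{e^{-\alpha}}{1-e^{-\alpha}}\cdot\frac1{1-t^2e^{-\alpha}}\quad\text{if }w\beta=-\alpha<0.$$

The shift [−d] multiplies each of the d factors by t. This gives (1).

*Case 2.* The ideal $I_0$ has d generators, so $H^i_I(E)=0$ for i > d.

The codimension of $\mathcal Z_w$ in $\mathcal T_\emptyset$ is

$$\#\{\beta>0:w\beta<0\}+\#\{\beta>0:\chi(w\beta)>0\}.$$

Since χ is dominant, this is at least #{β > 0 : χ(wβ) ≠ 0} = d. The variety $\mathcal T_\emptyset$ is smooth, so $H^i_{\mathcal Z}(\mathcal O(\lambda))=0$ for i < d. ∎

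### 5.3. Proof of Theorem B

We use the following known computations of *ordinary* cohomology.

In case (a), [BNPP, Theorem 1.2.3] gives an isomorphism of graded G-algebras

$$H^\bullet(u_\zeta,\mathbb C)\cong\mathbb C[\mathcal T_J].$$

Also $H^{>0}(\mathcal T_J,\mathcal O)=0$ by the Grauert–Riemenschneider theorem. Indeed, $\mathcal T_J=T^*(G/P_J)$ has trivial canonical bundle, and μ is proper and generically finite onto its affine image.

In cases (b) and (c), $H^\bullet(A,k)\cong k[\mathcal N]=k[\mathcal T_\emptyset]$ as graded G-algebras. For dominant λ one has

$$H^\bullet(A,\nabla(\ell\lambda))\cong H^0(\mathcal T_\emptyset,\mathcal O(\lambda)),\qquad H^{>0}(\mathcal T_\emptyset,\mathcal O(\lambda))=0.$$

For quantum groups see [GK] and [Br]; compare [A1, Theorem 5.1.1]. In characteristic p see [FP], [AJ] and [KLT]. The first isomorphism is induced by restriction to the Borel subalgebra and the evaluation map $\nabla(\ell\lambda)\to k_{\ell\lambda}$. It is therefore G-equivariant and linear over $H^\bullet(A,k)$.

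In all three cases, a class of G-weight ν has Λ-weight ℓν. So the ideal I of Theorem A is the ideal I of Proposition 5.2.

By that proposition, the spectral sequence of Theorem A has only the column p = d. It therefore gives the required graded R-linear isomorphism, which is $\bar U$-equivariant by Theorem A(3). By the uniqueness statement after Lemma 3.1, $\bar U$ acts on local cohomology in the usual way, by differential operators. The character formula follows from Proposition 5.2. ∎

## 6. Two examples

**Finite generation cannot be dropped.** Let

$$A=k\langle y,z\rangle/(y^2,\ z^2,\ zy-qyz),$$

where $q\in k^\times$ is not a root of unity and y, z have heights −1, 1. This algebra is triangular. The algebra $\operatorname{Ext}_A(k,k)$ is a quantum plane with generators of heights ±1, and its centre is k.

For any centrally acting R, the ideal I therefore acts by zero on $\operatorname{Ext}_A(k,k)$. The spectral sequence would give $\operatorname{Ext}_A^{\infty/2+\bullet}(k,k)\cong\operatorname{Ext}_A(k,k)$. The heights on the right are unbounded above. This contradicts the bound in Lemma 2.1, whose proof does not use (Fg).

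**The spectral sequence need not degenerate.** In characteristic 2, let $A=A_-=k[y_1,y_2]/(y_1^2,y_2^2)$, with each $y_i$ primitive of height −1. Then $H^\bullet(A,k)=k[\eta_1,\eta_2]$ with $\deg\eta_i=1$, and I is the irrelevant ideal of $R=H^{ev}(A,k)$.

For Y = rad A there is an exact sequence

$$0\to k[\eta_1,\eta_2][-1]\to\operatorname{Ext}_A(k,Y)\to k\to0.$$

Hence $E_2^{2,-1}\ne0$. On the other hand, P = k is an ascending resolution of k, so $\operatorname{Ext}_A^{\infty/2+i}(k,Y)=0$ for i > 0. Some differential is therefore nonzero.
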